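\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\wt}{\operatorname{wt}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=4pt}

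\begin{document}

\title{The slope of transcendental foliated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp slope inequality $c_1^2(\F)\ge2\chi(\F)$ for foliated
surfaces of general type with linearizable resonances, without assuming a first
integral. We also show that a foliation of slope less than three is
algebraically integrable if and only if it has a holomorphic first integral at
each reduced singularity. An example of slope $3/4$ shows that the inequality
$c_1^2(\F)\ge\chi(\F)$ proposed by L\"u and Tan fails in general.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Surfaces are complex and projective unless we say otherwise. This paper extends
the slope inequality for families of curves to foliations without a first
integral, and derives a local criterion for algebraic integrability.

Let $\F$ be a foliation of general type, taken on its relatively minimal model
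$X$, with Zariski decomposition $K_\F=P+N$. A singular point $q$ is
\emph{resonant} if its eigenvalues have ratio $-m/n$, with $m,n$ coprime
positive integers. We then put $\beta_q=1/(mn)$. The Chern numbers of
L\"u--Tan \cite{LT24} are the birational invariants
\[
 c_1^2(\F)=\vol(\F)=P^2,\qquad
 c_2(\F)=\sum_{q}\beta_q,\qquad
 \chi(\F)=\frac{c_1^2(\F)+c_2(\F)}{12},
\]
where $q$ runs over the resonant points outside $\Supp(N)$. The \emph{slope} of
$\F$ is $\lambda(\F)=c_1^2(\F)/\chi(\F)$.

Bounding the volume from below is a central problem for foliations of general
type; see \cite[Question~0.4]{HL21} and \cite[\S\,3]{Cas21}. Guo--Hu--L\"u
\cite{GHL26} proved $\vol(\F)\ge1/6$ when $K_\F$ has a section, and L\"u--Zhang
\cite{LZ26} proved $\vol(\F)\ge1/15$ for hyperelliptic fibrations. If $\F$ is
induced by a fibration of genus $g$, its Chern numbers are the modular
invariants of the fibration, and the inequality of Cornalba--Harris \cite{CH88}
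and Xiao \cite{Xia87} gives
\begin{equation}\label{eq:CHX}
 \lambda(\F)\ge4-\frac4g\ge2;
\end{equation}
see \cite[Theorem~1.5]{LT24}.

The proofs of \eqref{eq:CHX} use the Hodge bundle, which a transcendental
foliation does not have. Hong--Lu--Tan \cite{HLT20} obtained $\lambda\ge4$ for a
class of double covers of Riccati foliations. L\"u--Tan found a transcendental
foliation of slope $12/7$, and guessed that $\lambda\ge1$ always holds
\cite[\S\,1]{LT24}.

We show that the answer depends on the local analytic type of the
singularities. A \emph{centre} is a reduced singularity with a nonconstant
holomorphic first integral. We say that $\F$ has \emph{linearizable resonances}
if
\begin{enumerate}
\item every resonant singularity is a centre, and
\item no irreducible invariant curve $A$ with $P\cdot A=0$ contains both a
centre and a saddle-node.
\end{enumerate}
The curves excluded in (ii) appear in the reduction of non-linearizable
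Poincar\'e--Dulac nodes, as in \cite[Example~7.2]{GHL26}. Algebraically
integrable foliations satisfy both conditions. Nothing is required at
non-degenerate singularities with irrational eigenvalue ratio.

\begin{theorem}\label{thm:slope}
Let $\F$ be a foliation of general type with linearizable resonances. Then
\[
 c_1^2(\F)\ge2\chi(\F),
\]
and equality is possible only if $\F$ is induced by a fibration of genus two.
If $\F$ is transcendental, then $\lambda(\F)\ge12/5$.
\end{theorem}

Equality occurs in Example~\ref{ex:two}. Without the hypothesis, even the
inequality guessed by L\"u--Tan is false.

\begin{proposition}\label{prop:counter}
There is a foliation of general type on a rational surface with
$\vol(\F)=1/15$, $c_2(\F)=1$ and $\lambda(\F)=3/4$.
\end{proposition}

The proof of Theorem~\ref{thm:slope} starts from the theorem of
Bogomolov--McQuillan \cite{BM16} and Bost \cite{Bos01}: a transcendental
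foliation has $K_\F\cdot C\ge0$ for every non-invariant curve $C$. Leaves passing
near a centre contain long annuli, and this allows us to improve the inequality
to $(K_\F-W)\cdot C\ge0$. The coefficients of the divisor $W$ are effective
resistances in a network made of these annuli. We then find a nef divisor to
intersect with $K_\F-W$. The use of local capacities in algebraicity criteria
follows Bost and Chambert-Loir \cite{BCL09}. The divisor $K_\F-W$ is modelled on
Zhang's admissible dualizing sheaf of a fibration \cite{Zha93}, in the limit of
infinite genus.

One consequence is a uniform volume bound whose hypothesis involves neither
plurigenera nor the genus of the leaves. A \emph{Morse point} is a centre with
first integral $xy$.

\begin{corollary}\label{cor:morse}
If a foliation $\F$ of general type on a smooth surface has $k$ Morse points
lying on no invariant rational curve, then $\vol(\F)\ge k/5$. The constant
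$1/5$ is optimal.
\end{corollary}

We next turn to the Poincar\'e problem. The examples of Lins Neto \cite{Lin02}
show that the analytic types of the singularities do not determine algebraic
integrability. Those of general type have slope at least six \cite{LLT23}.
L\"u--Tan asked whether such examples exist with smaller slope, and for the
critical slope below which integrability can be determined
\cite[Question~1.7]{LT24}. By \eqref{eq:CHX}, foliations of slope less than two
are transcendental. We prove a criterion in the other direction.

\begin{theorem}\label{thm:poincare}
Let $\F$ be a relatively minimal foliation of general type with
$\lambda(\F)<3$. Then $\F$ is algebraically integrable if and only if all its
singularities are centres.
\end{theorem}

Example~\ref{ex:four} is a family of Lins Neto type with slope four. So the
critical slope, below which the singularities determine integrability, lies
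between three and four.

Reduction modulo primes suggests that the true value is four. According to a
conjecture of Ekedahl, Shepherd-Barron and Taylor \cite{EST99}, the hypothesis
of the next theorem holds for every transcendental foliation.

\begin{theorem}\label{thm:modp}
Let $\F$ be a relatively minimal foliation of general type, and assume that
$\F$ fails to be $p$-closed for almost all $p$. Let $\Sigma$ be the set of
centres lying on no invariant rational curve. Then
\[
 \sum_{q\in\Sigma}\beta_q\le2\vol(\F),
\]
and the constant $2$ is optimal. In particular, $\lambda(\F)\ge4$ if $\Sigma$
contains all resonant points outside $\Supp(N)$.
\end{theorem}

We do not settle whether the volume, or the slope, has a positive lower bound
over all foliations of general type. Nor do we know whether
Theorem~\ref{thm:poincare} holds for $3\le\lambda<4$.

\vspace{2mm}
Section~\ref{sec:prelim} collects facts on invariant curves and centres.
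Section~\ref{sec:noninvariant} constructs $W$ and proves the inequality for
non-invariant curves. Theorems~\ref{thm:slope} and~\ref{thm:poincare} are proved
in Section~\ref{sec:proof}, and Theorem~\ref{thm:modp} in
Section~\ref{sec:modp}. The examples are in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{Bru04,McQ08}. Curves are compact and
irreducible, and a curve is rational if its normalization is $\PP^1$. A
foliation with infinitely many invariant curves is algebraically integrable
\cite{Jou78,Ghy00}.

Let $(X,\F)$ be reduced. Blowing up a singular point gives a reduced foliation
whose canonical divisor is the pullback of $K_\F$. For an invariant curve $A$
and a non-invariant curve $C$ one has
\begin{gather}
 K_\F\cdot A=2p_a(A)-2+Z(\F,A),\qquad A^2=\CS(\F,A),\label{eq:index}\\
 K_\F\cdot C+C^2\ge0.\label{eq:tang}
\end{gather}
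The curve $A$ has at worst nodes, and its local $Z$-indices are non-negative.
At a singularity of $\F$ where $A$ is smooth, the $Z$-index is at least one,
with equality in the non-degenerate case.

At a centre $q$ we fix coordinates in which $\tau_q=x^my^n$ is a first
integral, with $\gcd(m,n)=1$. Along the separatrix $A=\{y=0\}$, the
Camacho--Sad index is $-m/n$ and the local holonomy has order $n$. We write
$n_{A,q}=n$. Conversely, a non-degenerate reduced singularity with finite
holonomy along one separatrix is a centre, by Mattei--Moussu \cite{MM80}.
Blowing up $q$ produces two centres, with exponents $(m,m+n)$ and $(m+n,n)$.
Their numbers $\beta$ add up to $\beta_q$.

Now let $(X,\F)$ be relatively minimal of general type, or obtained from such a
model by blowing up singular points outside $\Supp(N)$. Each connected component
of $\Supp(N)$ is an $\F$-chain $T=C_1+\dots+C_r$ of smooth invariant rational
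curves. There is one singular point on $C_1$ and there are two on each of the
other $C_j$, all non-degenerate. The holonomy of $C_1$ is trivial, so induction
along the chain shows that these points are centres.

Let $d_T\ge2$ be the determinant of $T$. An invariant curve
$A\not\subset\Supp(N)$ meeting $T$ does so at a single point $q$. There
$n_{A,q}=d_T$, and $T$ contributes $1/d_T$ to $N\cdot A$
\cite[Lemma~2.3]{GHL26}. Hence
\begin{gather}
 N\cdot A=\sum_{q\in A\cap\Supp(N)}\frac1{n_{A,q}},\label{eq:NA}\\
 P\cdot A=2p_a(A)-2+\nu_A+\sum_{T\cap A\ne\varnothing}\Bigl(1-\frac1{d_T}\Bigr),
 \label{eq:PA}
\end{gather}
where $\nu_A$ is the sum of the $Z$-indices outside $\Supp(N)$. In particular,
if $A$ is not rational, then $P\cdot A$ is at least the number of branches of
$A$ at the points of $\Sing(\F)\setminus\Supp(N)$.

A set $\Sigma$ of centres outside $\Supp(N)$ is \emph{saturated} if, for every
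invariant curve $A$ meeting $\Sigma$ with $P\cdot A=0$, all singularities of
$\F$ on $A$ lie in $\Sigma\cup\Supp(N)$. By the last observation, any set of
centres lying on no invariant rational curve is saturated.

\begin{lemma}\label{lem:saturated}
If $\F$ has linearizable resonances, the resonant points outside $\Supp(N)$
form a saturated set of centres.
\end{lemma}

\begin{proof}
Let $A$ be an invariant curve through such a point $q$, with $P\cdot A=0$. If
$p_a(A)\ge1$, then \eqref{eq:PA} gives $p_a(A)=1$ and $\nu_A=0$. So $q$ is the
node of $A$, and $A$ contains no other singularity.

Suppose that $p_a(A)=0$ and that $A$ contains another singularity
$q'\notin\Supp(N)$. By \eqref{eq:PA}, $q$ and $q'$ are the only singularities on
$A$. Their holonomies are mutually inverse, hence both finite. Since $q'$ is not
a saddle-node, it is a centre.
\end{proof}

\section{Intersections with non-invariant curves}\label{sec:noninvariant}

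In this section $(X,\F)$ is reduced and transcendental. We fix a set $\Sigma^+$
of centres, none of which is a node of an invariant curve.

\subsection{Free curves and their networks}

An invariant curve $A$ is \emph{free} if it is rational, all singularities of
$\F$ on $A$ lie in $\Sigma^+$, and
\[
 \sum_{q\in A\cap\Sigma^+}\Bigl(1-\frac1{n_{A,q}}\Bigr)<2.
\]
Free curves are smooth, and there are finitely many of them.

\begin{lemma}\label{lem:free}
The holonomy group of a free curve $A$ is cyclic of finite order $h_A$, and
\begin{equation}\label{eq:valence}
 h_A\,K_\F\cdot A=\sum_{q\in A\cap\Sigma^+}\frac{h_A}{n_{A,q}}-2.
\end{equation}
There is a holomorphic first integral $t_A$ on a neighbourhood of $A$, vanishing
to order $h_A$ along $A$. Near $q\in A\cap\Sigma^+$ it has the form
$\varphi_{A,q}(\tau_q)$, where $\varphi_{A,q}$ vanishes to order $h_A/n_{A,q}$.
\end{lemma}

\begin{proof}
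The holonomy group is a quotient of the orbifold fundamental group of $\PP^1$
with cone points of orders $n_{A,q}$. That group is finite. So the holonomy is
generated by a rotation in a suitable transverse coordinate $y$. The associated
cyclic cover of $A$ has
$2g-2=h_A\bigl(-2+\sum_q(1-1/n_{A,q})\bigr)<0$, and this number must be $-2$.
Together with \eqref{eq:index}, this gives \eqref{eq:valence}.

The function $y^{h_A}$ extends along the leaves, away from the singular points.
On a transversal near $q$ it is invariant under the local holonomy. It is
therefore a holomorphic function of $\tau_q$, and extends across $q$.
\end{proof}

We record in a metric tree how the level sets of the $t_A$ fit together. Some
vertices are \emph{grounded} and have one edge. Every other vertex has a type
$(A,a)$, with $A$ free and $a>0$. Starting from one such vertex, the tree is
generated by the following rule.
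\begin{quote}
Let $q\in A\cap\Sigma^+$, with $\tau_q=x^my^n$ and $A=\{y=0\}$. A vertex of type
$(A,a)$ has exactly $h_A/n$ edges of type $q$, each of length $a/m$. The other
end has type $(A',an/m)$ if $\{x=0\}$ lies on a free curve $A'$, and is grounded
otherwise.
\end{quote}
The rule is symmetric in $A$ and $A'$. The tree may be infinite. Seen from a
vertex of type $(A,a)$, it is the tree generated by $(A,1)$ with all lengths
multiplied by $a$.

A function $f$ on the vertices is \emph{homogeneous} if it vanishes at grounded
vertices and has the form $af_A$ at vertices of type $(A,a)$. It defines the
divisor $[f]=\sum_Af_AA$. We put
\[
 \Delta f(v)=\sum_{e=vv'}\frac{f(v')-f(v)}{\ell_e},
\]
where $\ell_e$ is the length of $e$, and call each summand the slope of $f$ along
$e$ at $v$. The Camacho--Sad formula gives $\Delta f(v)=h_A[f]\cdot A$ if $v$ has
type $(A,a)$. Writing $\val(v)$ for the number of edges at $v$, we get from
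\eqref{eq:valence}
\begin{equation}\label{eq:laplace}
 h_A\,(K_\F-[f])\cdot A=\val(v)-2-\Delta f(v).
\end{equation}

Regard each edge as a resistor of resistance $\ell_e$; see \cite{LP16} for the
elementary facts on networks used below. Let $r_j(v)$ be the effective
resistance from $v$ to the set consisting of the grounded vertices and the
vertices $j$ edges away from $v$. It is $\infty$ if that set is empty. The
increasing limit $r=\lim_jr_j$ is a homogeneous function with values in
$[0,\infty]$. We set
\[
 W=[r].
\]

\begin{proposition}\label{prop:key}
The function $r$ is finite, and $(K_\F-W)\cdot C\ge0$ for every non-invariant
curve $C$. In particular, $K_\F-W$ is pseudo-effective.
\end{proposition}

\subsection{The local estimate}

Let $C$ be a non-invariant curve disjoint from $\Sigma^+$. Let
$\gamma:\widetilde C\to X$ be its normalization and
$\Gamma\subset\widetilde C\times X$ the graph of $\gamma$. Fix an ample line
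bundle $\LL$ on $\widetilde C\times X$.

Let $\partial$ be a local generator of $\F$, acting on the second factor. For
$\sigma\in H^0(\LL^d)$, let $i(\sigma)\le\infty$ be the least $i$ such that
$\partial^i\sigma|_\Gamma\not\equiv0$ in local trivializations. If
$i=i(\sigma)$ is finite, the Leibniz rule shows that $\partial^i\sigma|_\Gamma$
is a well-defined non-zero holomorphic section of
$\LL^d|_\Gamma\otimes\gamma^*K_\F^{i}$.

\begin{lemma}\label{lem:local}
Suppose that the branch of $C$ at $c\in\widetilde C$ meets a free curve $A$ with
multiplicity $a$, and let $0\le b<ar_A$. If $i=i(\sigma)$ is finite, then
\[
 \ord_c\bigl(\partial^i\sigma|_\Gamma\bigr)\ge bi-O(d),
\]
with an implied constant independent of $d$ and $\sigma$.
\end{lemma}

\begin{proof}
Take the tree generated by a root $v_0$ of type $(A,a)$, and choose $j$ with
$r_j(v_0)>b$. Call a vertex \emph{interior} if it is not grounded and is fewer
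than $j$ edges away from $v_0$.

Let $s$ be a local parameter at $c$. We attach convergent Puiseux series in $s$
to the interior vertices and their edges. To $v_0$ we attach
$\varepsilon_{v_0}=t_A(\gamma(s))$. Suppose that $\varepsilon_v$ is attached to a
vertex $v$ with curve $B$. We match the edges $e$ of type $q$ at $v$ with the
$h_B/n_{B,q}$ roots $\tau_e$ of $\varphi_{B,q}(\tau)=\varepsilon_v$ that vanish
at $s=0$, keeping the root already attached to the edge leading to $v_0$. To an
interior end of $e$ with curve $B'$ we attach $\varphi_{B',q}(\tau_e)$. By the
rule defining the tree, $\ord\tau_e=mn\ell_e$.

Replacing $s$ by a power of a new parameter multiplies all orders and lengths by
the same integer. So we may assume that these finitely many series are power
series, that the $\ell_e$ are integers, and that each $\varepsilon_v$ is an
$h_B$-th power.

For an interior vertex $v$ with curve $B$, let $S_v$ be the normalization of the
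germ of surface $\{(s,z):t_B(z)=\varepsilon_v(s)\}$ along $\{0\}\times B$. Near a
regular point of $\F$ on $B$ we may write $t_B=y^{h_B}$. There $S_v$ consists of
$h_B$ disjoint smooth sheets with coordinates $(s,x)$, on each of which $y$ is a
function of $s$. Near $q\in B\cap\Sigma^+$, it consists of the normalizations of
the germs $x^my^n=\tau_e(s)$, one for each edge of type $q$. These are
\begin{equation}\label{eq:node}
 \{\xi\eta=s^{\ell_e}\},\qquad x=u(s)\xi^n,\quad y=\eta^m,
\end{equation}
with $u$ a unit. Thus the reduced preimage $E_v$ of $\{0\}\times B$ is a smooth
compact curve. It is connected, being the cyclic cover of $B$ defined by the
holonomy.

If $v$ and $v'$ are adjacent interior vertices, then $S_v$ and $S_{v'}$ share the
germ \eqref{eq:node}, in which $E_v=\{\eta=0\}$ and $E_{v'}=\{\xi=0\}$. Since $i$
is finite, $\sigma$ is not identically zero on $S_{v_0}$. Hence it is not
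identically zero on any $S_v$. Let $o(v)\ge0$ be its order along $E_v$, and put
$o=0$ at all other vertices. Then
\[
 \sigma_v=\bigl(s^{-o(v)}\sigma\bigr)\big|_{E_v}
\]
is a non-zero meromorphic section of a line bundle of degree $O(d)$ on $E_v$. It
is holomorphic away from the points \eqref{eq:node}.

At the point corresponding to $e=vv'$, expand $\sigma=\sum_{l\in\ZZ}c_l(s)\xi^l$.
Its order along $\{\eta=0\}$ is $\min_l\ord c_l$, and its order along
$\{\xi=0\}$ is $\min_l(\ord c_l+l\ell_e)$. The first number is $o(v)$ and the
second is at least $o(v')$. The order of $\sigma_v$ at this point is the least
$l$ with $\ord c_l=o(v)$. It is therefore at least $(o(v')-o(v))/\ell_e$.

On the sheet of $S_{v_0}$ containing $\Gamma$, translate $x$ so that
$\Gamma=\{x=0\}$. There $\partial$ is a unit times $\partial/\partial x$, so
$\sigma$ is divisible by $x^is^{o(v_0)}$. Hence $\sigma_{v_0}$ has a further zero
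of order at least $i$, and $\ord_c(\partial^i\sigma|_\Gamma)\ge o(v_0)$. Counting
zeros and poles on each $E_v$, we find
\begin{equation}\label{eq:super}
 -\Delta o(v)\ge i\,\delta_{v,v_0}-O(d)
\end{equation}
at every interior vertex.

If all vertices are interior, summing \eqref{eq:super} gives $i=O(d)$, and the
lemma follows. Otherwise let $g$ solve $-\Delta g(v)=\delta_{v,v_0}$ at the
interior vertices and vanish elsewhere. Then $g\ge0$ and $g(v_0)=r_j(v_0)$. Since
$\Delta$ is symmetric,
\[
 o(v_0)=-\sum_vo(v)\Delta g(v)=-\sum_vg(v)\Delta o(v)\ge i\,r_j(v_0)-O(d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We prove $K_\F\cdot C\ge W\cdot C$, allowing the right side to be infinite.

First we reduce to the case $C\cap\Sigma^+=\varnothing$. Let $\pi$ be the blow-up
of $q\in\Sigma^+$, and replace $q$ by the two new centres. The exceptional curve
is free, and the effect on the trees is to subdivide each edge of type $q$. A new
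vertex with $a=1$ lies at distances $1/n$ and $1/m$ from the ends belonging to
$A=\{y=0\}$ and $A'=\{x=0\}$. The linear interpolation of $r$ at this vertex is
$r_A+r_{A'}$, where a separatrix not lying on a free curve contributes zero. The
resistance is concave along an edge. So the new divisor $W$ is at least
$\pi^*W$, and it suffices to prove the inequality after blowing up. No branch of
$C$ is a separatrix, so finitely many such blow-ups separate $C$ from
$\Sigma^+$.

Suppose now that $K_\F\cdot C<W\cdot C$. Summing Lemma~\ref{lem:local} over the
branches meeting free curves, we find a number $b>K_\F\cdot C$ such that
\[
 d\,(\LL\cdot\Gamma)+i(\sigma)\,K_\F\cdot C\ge b\,i(\sigma)-O(d)
\]
whenever $i(\sigma)$ is finite. Thus every finite value of $i(\sigma)$ is $O(d)$.

Filter $H^0(\LL^d)$ by $i(\sigma)$. The $i$-th graded piece embeds in
$H^0(\Gamma,\LL^d\otimes\gamma^*K_\F^i)$, which has dimension $O(d+i)$. So the
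sections with $i(\sigma)=\infty$ form a subspace of codimension $O(d^2)$. As
$h^0(\LL^d)$ grows like $d^3$, there is such a section $\sigma\ne0$. For general
$c$, the non-zero section $\sigma(c,\cdot)$ vanishes on the leaf through
$\gamma(c)$. Since $C$ is not invariant, this gives infinitely many invariant
curves, a contradiction.

Taking for $C$ a general very ample curve shows that $r$ is finite, and that
$K_\F-W$ is non-negative on all ample classes.
\end{proof}

\section{Proof of the slope inequalities}\label{sec:proof}

The results of this section follow from one estimate.

\begin{theorem}\label{thm:main}
Let $\F$ be relatively minimal, transcendental and of general type.
\begin{enumerate}
\item Every saturated set $\Sigma$ of centres satisfies
$\sum_{q\in\Sigma}\beta_q\le4\vol(\F)$.
\item If all singularities of $\F$ are centres, then $c_2(\F)\le3\vol(\F)$.
\end{enumerate}
\end{theorem}

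In case (ii) we take $\Sigma=\Sing(\F)\setminus\Supp(N)$. Blow up all points of
$\Sigma$, replace $\Sigma$ by the centres above them, and repeat. This preserves
$P^2$, the sum $\sum_\Sigma\beta_q$, and the property of being saturated. After
one round, no point of $\Sigma$ is a node of an invariant curve. As the number of
rounds grows, $\max_\Sigma\beta_q$ tends to zero.

On such a model we apply Section~\ref{sec:noninvariant} with
\[
 \Sigma^+=\Sigma\cup\bigl(\Sing(\F)\cap\Supp(N)\bigr),\qquad D=K_\F-W.
\]
Edges whose type lies in $\Sigma$ are called \emph{ordinary}. The components
$C_j$ of an $\F$-chain are free, and their vertices have one edge for $j=1$ and
two edges for $j>1$. The non-ordinary edges therefore form \emph{pendant paths},
each ending at an ungrounded vertex of valence one.

\subsection{Invariant curves}

Let $e=vv'$ be an edge. Let $R$ and $R'$ be the resistances at $v$ and $v'$,
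defined like $r$, after $e$ is removed. They are not both infinite. Put
\[
 \theta_e=\frac{\ell_e}{R+\ell_e+R'}\in[0,1].
\]
This number depends only on the type $q$ of $e$, and we also write it as
$\theta_q$. It is zero on pendant paths.

\begin{lemma}\label{lem:theta}
Every free curve $A$ satisfies
$D\cdot A=\sum_{q\in A\cap\Sigma^+}\theta_q/n_{A,q}$. In particular,
$D\cdot A\ge0$ and $D\cdot N=0$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex with curve $A$, and put $\alpha_e=r(v)/(\ell_e+R')$ for each
edge $e=vv'$. The law for parallel resistors gives $\sum_e\alpha_e=1$ and
\[
 r(v)=\frac{R(\ell_e+R')}{R+\ell_e+R'},\qquad
 r(v')=\frac{R'(\ell_e+R)}{R+\ell_e+R'},
\]
with the evident limits if $R$ or $R'$ is infinite. So the slope of $r$ along $e$
at $v$ is $1-\theta_e-2\alpha_e$. Hence
$\Delta r(v)=\val(v)-2-\sum_e\theta_e$, and \eqref{eq:laplace} applies.
\end{proof}

The divisor $D$ may be negative on an invariant curve that is not free. To
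correct this, give an ordinary edge the cost $\ell_e/2$ and any other edge the
cost $\ell_e$. Let $u(v)\in[0,\infty]$ be the infimum of the costs of the paths
from $v$ to a grounded vertex. We define a homogeneous function by
\[
 f=\min(r,u)\quad\text{in case (i)},\qquad f=r\quad\text{in case (ii)}.
\]

\begin{lemma}\label{lem:nef}
The divisor $K_\F-[f]$ is nef.
\end{lemma}

\begin{proof}
For non-invariant curves this follows from Proposition~\ref{prop:key}, since
$f\le r$.

Let $v$ be a vertex of a free curve. By \eqref{eq:laplace} we need
$\Delta f(v)\le\val(v)-2$. If $f(v)=r(v)$, then $\Delta f(v)\le\Delta r(v)$, and
Lemma~\ref{lem:theta} applies. Otherwise $f(v)=u(v)<\infty$ and
$\Delta f(v)\le\Delta u(v)$. The slopes of $u$ are at most $1/2$ on ordinary
edges and at most $1$ on the others. Along some edge $e$ at $v$, the function $u$
decreases by the full cost of $e$. If $e$ is not ordinary, this slope is $-1$ and
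we are done. If $e$ is ordinary, the slope is $-1/2$, and it suffices to find a
second ordinary edge at $v$. Let $A\not\subset\Supp(N)$ be the curve of $v$, and
$k_A$ the number of ordinary edges at $v$. By \eqref{eq:NA} and
\eqref{eq:valence},
\begin{equation}\label{eq:kA}
 k_A-2=h_A\,P\cdot A\ge0,
\end{equation}
as required.

Finally, let $A$ be invariant and not free. It meets free curves only in
$\Sigma^+$. A free curve $A'$ through $q\in A$ contributes $f_{A'}$ to
$[f]\cdot A$, and $n_{A,q}f_{A'}$ is the slope of $f$ at the grounded end of an
edge of type $q$. This slope is at most $1$. In case (i) it is at most $1/2$ for
$q\in\Sigma$.

If all singularities on $A$ lie in $\Sigma^+$, then $A$ is smooth and
\[
 (K_\F-[f])\cdot A\ge2g(A)-2+\sum_q\Bigl(1-\frac1{n_{A,q}}\Bigr)\ge0,
\]
because $A$ is not free. This finishes case (ii).

Otherwise let $k=\#(A\cap\Sigma)$. By \eqref{eq:NA},
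$(K_\F-[f])\cdot A\ge P\cdot A-k/2$, and we may assume $k\ge1$. If $p_a(A)\ge1$,
then $P\cdot A\ge k$ by \eqref{eq:PA}. If $p_a(A)=0$, then $\nu_A\ge k+1$, so
$P\cdot A\ge k-1$. This suffices for $k\ge2$. For $k=1$ we have $P\cdot A>0$,
since $\Sigma$ is saturated. As $\nu_A\ge2$, formula \eqref{eq:PA} then gives
$P\cdot A\ge1/2$.
\end{proof}

Since $D$ is pseudo-effective, $(K_\F-[f])\cdot D\ge0$. Using $D\cdot N=0$, we
obtain
\begin{equation}\label{eq:basic}
 P^2=P\cdot W+P\cdot D=P\cdot W+K_\F\cdot D\ge P\cdot W+[f]\cdot D.
\end{equation}

\subsection{The contribution of a segment}

Formula \eqref{eq:kA} holds for every free curve $A\not\subset\Supp(N)$. Call $A$
a \emph{joint} if $k_A=2$. A joint contains either two points of $\Sigma$, both
with $n_{A,q}=h_A$, or one point with $n_{A,q}=h_A/2$. In both cases the ratio
$\ell_e/\beta_q=an_{A,q}$ is the same for the two ordinary edges at a vertex of
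type $(A,a)$.

Partition $\Sigma$ by the equivalence relation generated by lying on a common
joint. Let $\Lambda$ be a class, and put $b_\Lambda=\sum_{q\in\Lambda}\beta_q$.
Take an edge with type in $\Lambda$, and prolong it by ordinary edges in both
directions, through vertices of joints, as far as possible. We call the resulting
path the \emph{segment} of $\Lambda$. If $\Lambda$ is a point lying on no free
curve, its segment is one edge with both ends grounded.

The segment is finite. Otherwise its sequence of edge types would be periodic in
both directions, with lengths bounded below. The tree would consist of this line
and pendant paths, and $r$ would be infinite.

Let $L$ be the length of the segment, and let $v_0,v_1$ be its ends. Each end is
grounded or has $k_A\ge3$. The segment runs through $\Lambda$ once, or twice if
it turns back at a joint containing only one point of $\Sigma$. Let $v$ be a
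vertex with curve $A$ on an edge $e$ of type $q$. Then
$f_A/n_{A,q}=\beta_qf(v)/\ell_e$, and $\beta_q/\ell_e$ is constant along the
segment. Hence, for arbitrary numbers $c_{A,q}$,
\begin{equation}\label{eq:transfer}
 \sum_{q\in\Lambda}\ \sum_{A\ni q\text{ free}}c_{A,q}\frac{f_A}{n_{A,q}}
 =\frac{b_\Lambda}L\sum_e\sum_{v\in e}c_{A(v),q(e)}\,f(v).
\end{equation}
Here $e$ runs over the edges of the segment, and grounded vertices contribute
zero. The same formula holds with $r$ in place of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R_0,R_1$ be the resistances at $v_0,v_1$ after the segment of $\Lambda$ is
removed, and put $\Theta_\Lambda=L/(R_0+L+R_1)$. Pendant paths carry no current.
So $\theta_e=\Theta_\Lambda\ell_e/L$ on the segment, and at the vertex at
distance $x$ from $v_0$ we have
\begin{equation}\label{eq:parabola}
 r=\frac{(R_0+x)(R_1+L-x)}{R_0+L+R_1}\ge\frac{x(L-x)}L.
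\end{equation}
The same expression gives $r(v_0)+r(v_1)\ge L(1-\Theta_\Lambda)$.

If $k_A\ge3$, then \eqref{eq:kA} gives
$P\cdot A\ge k_A/(3h_A)=\frac13\sum_{q\in A\cap\Sigma}1/n_{A,q}$. By
\eqref{eq:transfer},
\[
 P\cdot W\ge\sum_\Lambda\frac{b_\Lambda}{3L}\bigl(r(v_0)+r(v_1)\bigr)
 \ge\sum_\Lambda b_\Lambda\frac{1-\Theta_\Lambda}3.
\]
By Lemma~\ref{lem:theta} and \eqref{eq:transfer},
\[
 [f]\cdot D=\sum_\Lambda b_\Lambda\Theta_\Lambda J_\Lambda,\qquad
 J_\Lambda=\frac1{L^2}\sum_{e=vv'}\ell_e\bigl(f(v)+f(v')\bigr).
\]

Along the segment we have $f\ge L\psi(x/L)$, where
\[
 \psi(t)=\tfrac12\min(t,1-t)\quad\text{in case (i)},\qquad
 \psi(t)=t(1-t)\quad\text{in case (ii)}.
\]
For $r$ this follows from \eqref{eq:parabola}. For $u$ it holds because a path to
a grounded vertex must pass through $v_0$ or $v_1$. Thus $J_\Lambda$ is at least
twice a trapezoidal sum for $\int_0^1\psi$. The mesh of this sum is at most
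$\max_q\beta_q/b_\Lambda$.

Further rounds of blow-ups change neither the number of classes nor the
$b_\Lambda$, and they make the mesh tend to zero. Put $c=2\int_0^1\psi$, which is
$1/4$ in case (i) and $1/3$ in case (ii). Then \eqref{eq:basic} gives
\[
 P^2\ge\sum_\Lambda b_\Lambda
 \Bigl(\frac{1-\Theta_\Lambda}3+c\,\Theta_\Lambda\Bigr)-o(1)
 \ge c\sum_{q\in\Sigma}\beta_q-o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
If $\F$ is transcendental, Lemma~\ref{lem:saturated} and
Theorem~\ref{thm:main}(i) give $c_2\le4c_1^2$. This means $\lambda\ge12/5$.
Otherwise \eqref{eq:CHX} applies, and $\lambda=2$ forces $g=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
A reduced algebraically integrable foliation is induced by a morphism to a curve,
so its singularities are centres. Conversely, if all singularities are centres
and $\F$ is transcendental, then $\lambda\ge3$ by Theorem~\ref{thm:main}(ii).
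\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:morse}]
The relatively minimal model is reached by blowing up non-reduced points and
contracting invariant rational curves. So the $k$ points survive on it and form a
saturated set. If $\F$ is transcendental, then $k\le4\vol(\F)$. Otherwise
$k\le c_2(\F)\le5\vol(\F)$ by \eqref{eq:CHX}. Example~\ref{ex:two} gives
equality.
\end{proof}

\section{Reduction modulo primes}\label{sec:modp}

Spread out $(X,\F)$ over a finitely generated subring $R\subset\CC$. The
foliation is \emph{$p$-closed for almost all $p$} if its reduction is stable
under $p$-th powers of vector fields at all closed points of a dense open subset
of $\operatorname{Spec}R$. In this section we assume that this fails, and we take
$\Sigma$ as in Theorem~\ref{thm:modp}. The closed points with non-$p$-closed
reduction are then dense, and remain so when $R$ is enlarged.

At $q\in\Sigma$, with $\tau_q=x^my^n$, give $x$ and $y$ the weights $n$ and $m$.
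Write $\wt_q$ for the weighted order of functions and divisors. Let
$\pi:Y\to X$ be the weighted blow-up of all these points, with exceptional curves
$E_q$, and put $E=\sum_qE_q$. Then $E_q^2=-\beta_q$, and
$E_q\cdot\widetilde B=\beta_q\wt_q(B)$ for the strict transform $\widetilde B$ of
a divisor $B$.

\begin{lemma}\label{lem:pcurv}
The divisor $\pi^*K_\F-E$ is pseudo-effective.
\end{lemma}

\begin{proof}
Replace $x,y$ by algebraic coordinates that agree with them to high order. An
algebraic generator $\partial$ of $\F$ at $q$ can be scaled to be
$\partial_0=nx\partial_x-my\partial_y$ plus terms of positive weight. After
enlarging $R$, its Taylor coefficients lie in $R$.

For each prime $p$ there is a polynomial $F=x^my^n+(\text{higher weight})$ over
$R[1/(p-1)!]$ with $\wt_q(\partial F)\ge p$. We construct it weight by weight.
The operator $\partial_0$ multiplies $x^ay^b$ by $na-mb$, and
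$|na-mb|\le na+mb$. So every term of $\partial F$ of weight less than $p$ can be
removed, except possibly a multiple of a power of $x^my^n$. Such a multiple is
never the leading form of $\partial F$. Indeed, in linearizing coordinates
$\partial$ is a unit times $\partial_0$, and the image of $\partial_0$ involves no
power of $x^my^n$.

Reduce at a closed point of large characteristic $p$ where $\F$ is not
$p$-closed. Then $\partial\wedge\partial^p$ is a non-zero section of
$(p+1)K_\F-K_X$. Its divisor is the $p$-divisor of the reduction; see
\cite{Men22}. We have
\[
 F_y\cdot\det(\partial,\partial^p)
 =\partial(x)\,\partial^p(F)-\partial^p(x)\,\partial(F).
\]
The right side has weight at least $p$, since $\partial$ does not lower weights.
Hence $\wt_q(\partial\wedge\partial^p)\ge p-2mn$.

So $\pi^*\bigl((p+1)K_\F-K_X\bigr)-(p-c)E$ is effective on the reduction, for a
constant $c$. Intersect with a fixed ample divisor $H$ on $Y$, spread out over
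$R$, divide by $p$, and let $p\to\infty$. This gives
$(\pi^*K_\F-E)\cdot H\ge0$.
\end{proof}

\begin{lemma}\label{lem:horizontal}
Let $B=\sum b_CC$ be a sum of non-invariant curves with $0\le b_C\le1$ and
$P\cdot B\le P^2$. Then $\sum_{q\in\Sigma}\beta_q\wt_q(B)^2\le2P\cdot B$.
\end{lemma}

\begin{proof}
For a non-invariant curve $C$, let $I_C\ge0$ be the divisor supported on $N$ such
that $C+I_C$ is orthogonal to all components of $N$. Let $M$ be the negative of
the intersection matrix of an $\F$-chain. The entries of $M^{-1}$ are positive,
and each diagonal entry is at least the corresponding coefficient of $N$
\cite[Lemma~2.1 and Corollary~2.2]{GHL26}. Hence $I_C\cdot C\ge N\cdot C$.

The surface $Y$ is dominated by a sequence of blow-ups of $X$ at singular points
of $\F$. Applying \eqref{eq:tang} there gives $\widetilde C^2\ge-K_\F\cdot C$.
Put $B^*=\sum b_C(C+I_C)$. Discarding non-negative cross terms, we get
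\[
 (B^*)^2-\sum_q\beta_q\wt_q(B)^2
 \ge\sum_Cb_C^2\bigl(\widetilde C^2+N\cdot C\bigr)
 \ge-\sum_Cb_C^2\,P\cdot C\ge-P\cdot B.
\]
By the Hodge index theorem, $(B^*)^2\le(P\cdot B)^2/P^2\le P\cdot B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modp}]
Let $\pi^*K_\F-E=Q+Z$ be the Zariski decomposition, with $Q$ nef. Then
$Z+E\ge\pi^*N$. Since $\Sigma$ is disjoint from $\Supp(N)$, we have
$Z\ge\pi^*N$. Thus $\pi^*P-E$ is pseudo-effective, and
$\pi^*P\cdot Q\ge E\cdot Q$.

Write $\pi_*Z=I+B'$, with $I$ invariant and $B'$ a sum of non-invariant curves.
An invariant branch at $q\in\Sigma$ has $\beta_q\wt_q\le1$, and lies on a curve
that is not rational. The observation following \eqref{eq:PA} therefore gives
$P\cdot I\ge\sum_q\beta_q\wt_q(I)$.

Let $B$ be obtained from $B'$ by replacing each coefficient $b$ with $\min(b,1)$,
and put $y_q=\min(1,\wt_q(B'))$. Then $\wt_q(B)\ge y_q$ and
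$P\cdot B\le P\cdot B'\le P^2$. Intersecting the decomposition with $E_q$ gives
$\beta_q\le E_q\cdot Q+\beta_q\wt_q(I)+\beta_q\wt_q(B')$. Hence
\[
 E_q\cdot Q+\beta_q\wt_q(I)\ge\beta_q(1-y_q).
\]
By Lemma~\ref{lem:horizontal},
\[
 P^2=\pi^*P\cdot Q+P\cdot I+P\cdot B'
 \ge\sum_{q\in\Sigma}\beta_q\Bigl(1-y_q+\frac{y_q^2}2\Bigr)
 \ge\frac12\sum_{q\in\Sigma}\beta_q.
\]
Equality is attained in Example~\ref{ex:four}.
\end{proof}

\section{Examples}\label{sec:examples}

The first two examples are standard double covers, and they give the equality
cases. The third proves Proposition~\ref{prop:counter}.

\begin{example}\label{ex:two}
Let $X\to\PP^1\times\PP^1$ be the double cover branched along a general curve of
bidegree $(6,2)$. The second projection gives a fibration of genus two with $20$
singular fibres. Each is irreducible with one node, so it is not rational. The
canonical divisor of the induced foliation is the pullback of $\OO(1,1)$. Thus
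$\vol(\F)=4$, $c_2(\F)=20$ and $\lambda(\F)=2$.
\end{example}

\begin{example}\label{ex:four}
Let $L$ be an ample line bundle on $(\CC/\ZZ[i])^2$. Let $X$ be the double cover
branched along a smooth curve $B\in|2L|$, and let $\F_\alpha$ be the pullback of
the foliation $dz_2=\alpha\,dz_1$. Then $K_{\F_\alpha}$ is the pullback of $L$,
and $X$ contains no rational curve.

Exclude the finitely many critical values $\alpha$ of the Gauss map of $B$. Then
$B$ has $B^2=4L^2$ simple tangencies with the linear foliation. The points above
them are Morse points, and they are the only singularities of $\F_\alpha$. Hence
\[
 \vol(\F_\alpha)=2L^2,\qquad c_2(\F_\alpha)=4L^2,\qquad\lambda(\F_\alpha)=4.
\]
The singularities do not depend on $\alpha$, but $\F_\alpha$ is algebraically
integrable exactly when $\alpha\in\QQ(i)$.

Take $\alpha\in\QQ(\sqrt2)\setminus\QQ$ and a large prime $p\equiv5\pmod8$. The
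elliptic curve has ordinary reduction, so $(\partial_1+\alpha\partial_2)^p$ is a
non-zero multiple of $\partial_1+\alpha^p\partial_2$. Since $\alpha^p\ne\alpha$,
the reduction is not $p$-closed. This gives equality in Theorem~\ref{thm:modp}.
\end{example}

\begin{example}\label{ex:counter}
Let $\F$ be the foliation on $\PP(1,2,3)$ defined by
\[
 V=y\frac\partial{\partial x}+z\frac\partial{\partial y}
   +(6y^2+36x^2y)\frac\partial{\partial z}.
\]
We show that $\vol(\F)=1/15$ and $c_2(\F)=1$.
\end{example}

On $x=0$, the field $V$ is nowhere parallel to the Euler field. On the chart
$x=1$, the foliation is generated by
\[
 (z-2y^2)\frac\partial{\partial y}+(6y^2+36y-3yz)\frac\partial{\partial z}.
\]
Its zeros are the points $q_0,q_3,q_{-2}$ with $y=0,3,-2$ and $z=2y^2$. At these
points the linear part has trace $-7y$ and determinant $18y^2-12y-36$. The
eigenvalues are
\[
 q_0:\ \pm6,\qquad q_3:\ -6,\,-15,\qquad q_{-2}:\ 7\pm\sqrt{-11}.
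\]
Since $V$ has weight one, the canonical class of the foliation is $H=\OO(1)$,
with $H^2=1/6$.

The point $q_3$ has eigenvalue ratio $5/2$, so it is linearizable by Poincar\'e's
theorem. Let $Y$ be its blow-up with weights $(2,5)$ in linearizing coordinates.
The exceptional curve $E$ is transverse to the foliation, $E^2=-1/10$, and the
canonical class of the foliation on $Y$ is $H-E$.

The surface $Y$ has four cyclic quotient points. At each of them the foliation is
the quotient of a regular one, so the minimal resolution $X\to Y$ replaces it
with an $\F$-chain \cite{McQ08}. The foliation on $X$ is reduced, and its only
singularities outside the chains are $q_0$ and $q_{-2}$. Write $K_\F=P+N$, where
$P$ is the pullback of $H-E$ and $N\ge0$ is supported on the chains. Then
\[
 P^2=\frac16-\frac1{10}=\frac1{15}.
\]
Since $(H-E)\cdot H>0$, the divisor $P$ is big.

We claim that $P$ is nef. Suppose that $P\cdot A<0$. Then $A$ lies outside the
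chains and belongs to the negative part of $K_\F$. So it is a smooth invariant
rational curve, and its image in $Y$ has negative self-intersection. That
self-intersection is the sum of the Camacho--Sad indices of $A$ outside the
chains. The indices at $q_{-2}$ are not real. Hence $A$ contains $q_0$, where its
index is $-1$, and does not contain $q_{-2}$.

Formula \eqref{eq:PA} uses only the structure of the chains, and it shows that
$A$ meets at most one of them. The index at such a meeting point is not an
integer, whereas $A^2$ is. So $A$ meets no chain, and $A^2=-1$. Its image lies in
the smooth locus of $Y$, so $a=H\cdot A$ and $b=E\cdot A$ are integers. Then
$A\equiv6aH-10bE$, which gives $6a^2-10b^2=-1$. This is impossible, and the claim
follows.

Thus $K_\F=P+N$ is the Zariski decomposition, and $\vol(\F)=1/15$. There are no
saddle-nodes, so passing to the relatively minimal model does not change the sum
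of the $\beta_q$ outside $\Supp(N)$. Therefore
\[
 c_2(\F)=\beta_{q_0}=1,\qquad\chi(\F)=\frac4{45},\qquad\lambda(\F)=\frac34.
\]
This proves Proposition~\ref{prop:counter}. By Theorem~\ref{thm:slope}, the
resonant point $q_0$ is not a centre.

\end{document}
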